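\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\PP}{\overline{\Pi}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Ck}{\mathfrak{C}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The integral test for paths with limited local time:\\ arbitrary boundaries and the law of the repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We condition a Brownian motion to keep its local time at zero below a positive non-decreasing function $f$ up to time $t$. With no further assumption on $f$, we prove that the conditioned laws converge as $t\to\infty$, and that the limit is transient if $\int^\infty f(t)t^{-3/2}dt<\infty$ and recurrent otherwise. This settles in full the first conjecture of Benjamini and Berestycki, which Kolb and Savov had proved under a logarithmic restriction on $f$. For a recurrent Markov process whose excursion lengths have tail $\PP$, we show that the corresponding test is valid for every unbounded $f$ if and only if $\int_0^x\PP(y)dy=O(x\PP(x))$. We also find the limit law of the local time of the conditioned process. The second conjecture of Benjamini and Berestycki, on entropic repulsion, is shown to hold exactly when $f(t)/\sqrt t$ tends to zero or to infinity.
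\end{abstract}

{\small\noindent\emph{Mathematics Subject Classification:} Primary 60J55; Secondary 60G51, 60J65.}

\section{Introduction}

Let $L$ be the local time at zero of a standard Brownian motion $B$, and let $f:[0,\infty)\to(0,\infty)$ be non-decreasing. This paper concerns the limit, as $t\to\infty$, of the measures
\[
\Pb_t=\Pb(\,\cdot\mid\Ec_t),\qquad \Ec_t=\{L_s\le f(s)\text{ for all }s\le t\}.
\]

The problem is due to Benjamini and Berestycki \cite{BB}. Assuming that $f(t)/\sqrt t$ is non-increasing, they proved that $(\Pb_t)$ is tight and that its limit points are transient when
\begin{equation}\label{eq:test}
\int_1^\infty f(t)\,t^{-3/2}\,dt<\infty .
\end{equation}
For a divergent integral they made two conjectures. The first says that every limit point $\Qb$ is recurrent; they pointed out that this was open even for $f(t)\sim\sqrt t$. The second predicts entropic repulsion: $\Qb(L_t\le f(t)/\omega(t))\to1$ for some deterministic $\omega(t)\to\infty$.

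Kolb and Savov \cite{KS} proved the existence of the limit and both conjectures for $f(t)=o(\sqrt t/\ln^{4/5+\epsilon}t)$ with $f(t)/\sqrt t$ decreasing. They also identified the transient limit and characterised the admissible functions $\omega$. Barker \cite{Ba} extended their work to Markov processes whose inverse local time has a L\'evy measure $\Pi$ with regular tail $\PP$. In the recurrent case he requires $\PP$ to be regularly varying with index $-\alpha\in(-1,0)$, $f$ to be differentiable and suitably regular, and
\[
u\,\PP\big(f^{-1}(u)/\ln^\beta u\big)\to0\quad\text{for some }\beta>(1+2\alpha)/(2\alpha+\alpha^2).
\]
For Brownian motion this is again the exponent $4/5$. Thus $f(t)\sim\sqrt t/\ln^\gamma t$ with $0\le\gamma\le4/5$ is covered by neither paper, and nor are irregular boundaries. We prove the following.

\begin{itemize}
\item For Brownian motion and \emph{every} positive non-decreasing $f$, the measures $\Pb_t$ converge in total variation on bounded time intervals. The limit $\Qb$ is transient if \eqref{eq:test} holds and recurrent otherwise (Corollaries \ref{cor:BMtrans} and \ref{cor:BMrec}).
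\item For a recurrent Markov process the test reads $\int^\infty f\,d\Pi<\infty$. It is valid for all unbounded $f$ \emph{if and only if} $\int_0^x\PP(y)dy=O(x\PP(x))$ (Theorems \ref{thm:trans}, \ref{thm:rec} and \ref{thm:iff}). Regular variation is not needed.
\item When $f(t)=o(\sqrt t)$ we find the asymptotic law of $L_t$ under $\Qb$ (Theorem \ref{thm:law}). For example, if $f(t)\sim\sqrt t/\ln^\gamma t$ with $0<\gamma<1$, then $\ln(f(t)/L_t)/\ln^\gamma t$ converges in law to an exponential variable with mean $\sqrt{\pi/2}$.
\item The second conjecture of \cite{BB} holds for an unbounded $f$ if and only if $f(t)/\sqrt t$ tends to $0$ or to $\infty$ (Theorem \ref{thm:repulsion}). In particular it is false for $f(t)\sim c\sqrt t$.
\end{itemize}

The clock describing the transient limit, the function $\Phi$ below and the emphasis on one large jump all come from \cite{KS}. The Brownian probability $\Pb(\Ec_t)$ is also a non-crossing probability for a moving boundary. In that form it was studied by Uchiyama \cite{U} and Novikov \cite{N}, and, for boundaries of order $o(\sqrt t)$, by Denisov, Sakhanenko and Wachtel \cite{DSW}. Our main subject is the conditioned process. Its construction uses a contraction argument of Doeblin type. Such arguments are established tools for conditioned processes, see \cite{CV,O}, and the idea of contracting a cone goes back to Birkhoff \cite{Bi}. Here the contraction acts on the cone of non-decreasing functions.

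Section \ref{sec:notation} fixes the setting and explains the method. Sections \ref{sec:trans} and \ref{sec:rec} state the results in the transient and recurrent cases, and Section \ref{sec:iff} determines when the test is valid. Section \ref{sec:est} states the underlying estimates. The remaining sections contain the proofs.

\section{Notation and Discussion}\label{sec:notation}

\subsection{Basic notation}
We write $a\sim b$ if $a/b\to1$. Laws of processes converge \emph{locally in total variation} if their restrictions to each bounded time interval converge in total variation. For continuous processes this implies weak convergence in $C([0,\infty))$. We denote by $\Mc$ the set of bounded, non-negative, non-decreasing functions on $[0,\infty)$.

\subsection{The process, its local time and its excursions}
Let $X$ be a c\`adl\`ag strong Markov process in $\mathbb R^d$ started at $0$, and let $0$ be regular, instantaneous and recurrent, see \cite[Chapter IV]{Be}. Let $L$ be the continuous local time at $0$ and $\tau_u=\inf\{s:L_s>u\}$. The excursions $(e_u)$ form a Poisson point process with characteristic measure $n$ and usual filtration $(\Fc_u)$. The process $\tau$ is a subordinator with some drift $\mathtt d\ge0$ and L\'evy measure $\Pi=n(\zeta\in\cdot)\neq0$, where $\zeta$ is the lifetime of an excursion. We put
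\[
\PP(x)=\Pi((x,\infty)),\qquad m(x)=\mathtt d+\int_0^x\PP(y)\,dy,\qquad \Delta^x=\inf\{u:\tau_u-\tau_{u-}>x\}.
\]
The main condition is that for some constant $\kappa\geq1$
\begin{equation}\tag{A}\label{A}
m(x)\le\kappa\,x\PP(x)\qquad\text{for all }x\ge1 .
\end{equation}
It is equivalent to $\int_0^x\PP(y)dy=O(x\PP(x))$. As $m$ is non-decreasing and $m(x)\ge x\PP(x-)$, it implies
\begin{equation}\label{eq:doubling}
0<\PP(x/\lambda)\le\kappa\lambda\PP(x),\qquad \PP(x-)\le\kappa\PP(x)\qquad(x,\lambda\ge1).
\end{equation}
For exact asymptotics we also use
\begin{equation}\tag{B}\label{B}
\lim_{\delta\downarrow0}\limsup_{x\to\infty}\frac{\PP((1-\delta)x)}{\PP(x)}=1 .
\end{equation}
By Karamata's theorem, both conditions hold if $\PP$ is regularly varying with index $-\alpha$, $0\le\alpha<1$. They also hold in both of the cases treated in \cite{Ba}. For Brownian motion $\mathtt d=0$, $\PP(x)=\sqrt{2/(\pi x)}$ and $\kappa=2$.

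\subsection{The boundary $f$ and its inverse $g$}
A \emph{boundary} is any non-decreasing $f:[0,\infty)\to(0,\infty)$. Since $L$ is continuous, the values of $f$ at its jumps do not affect $\Ec_t$, and we take $f$ right-continuous. Let $g(u)=\inf\{s\ge0:f(s)\ge u\}\in[0,\infty]$. Then $g$ is left-continuous, vanishes on $[0,f(0)]$, and
\begin{equation}\label{eq:galois}
g(u)\le s\iff u\le f(s),\qquad\qquad L_s\le u\iff\tau_u\ge s .
\end{equation}
The test integral is
\[
I(f)=\int_{(1,\infty)}f(x-)\,\Pi(dx)=\int_0^\infty\PP(g(u)\vee1)\,du .
\]
For Brownian motion it is a constant multiple of the integral in \eqref{eq:test}. We also put
\[
\eta(t)=f(t)\PP(t).
\]
Since $\eta(t)\le\int_{(t,\infty)}f(x-)\Pi(dx)$, we have $\eta(t)\to0$ whenever $I(f)<\infty$.

\subsection{The conditioning event}
Let $\sigma=\inf\{u:\tau_u<g(u)\}$ and
\[
\Oc_u=\{\tau_v\ge g(v),\ v\le u\}=\{\sigma\ge u\},\qquad \phi(u)=\Pb(\Oc_u),\qquad \Phi(u)=\int_0^u\phi(v)dv=\Eb[\sigma\wedge u].
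\]
The process $1_{\Oc_u}$ is predictable, $\phi(u)>0$ whenever $g(u)<\infty$, and $\Phi$ is concave.

The event $\Ec_t$ fails exactly when $f(s)<u<L_s$ for some $s\le t$ and some $u$. By \eqref{eq:galois} these inequalities mean $\tau_u<s<g(u)$. Hence
\begin{equation}\label{eq:Et}
\Ec_t=\{\tau_u\ge g(u)\wedge t\text{ for all }u\}=\Oc_{f(t)}\cap\{\tau_{f(t)}\ge t\}.
\end{equation}
In particular $\Oc_u=\Ec_{g(u)}$ if $g(u)<\infty$, so our results include the conditioning on $\Oc_u$ used in \cite{KS,Ba}. Put
\[
p_t(u,y)=\Pb\big(y+\tau_v\ge g(u+v)\wedge t\text{ for all }v\ge0\big).
\]
Then $p_t(u,\cdot)\in\Mc$, and the Markov property gives
\begin{equation}\label{eq:markov}
\Pb(\Ec_t\mid\Fc_u)=1_{\Oc_u}\,p_t(u,\tau_u),\qquad u\le f(t).
\end{equation}
Note also that $p_T(f(t),y)=0$ if $y<t\le T$.

\subsection{Discussion and strategy for the proof}
In \cite{KS,Ba} the limit is constructed by solving an equation $\phi/\Phi=\PP(g)+\rho$ for a whole family of shifted boundaries. One must then show that the errors $\rho$ are integrable, uniformly over the family. This is the source of the logarithmic conditions.

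We use only that $p_t(u,\cdot)$ is monotone. It is therefore a mixture of indicators of half-lines, and by \eqref{eq:markov} it is enough to control the tails $\Pb(\Oc_u,\tau_u\ge x)$. Under \eqref{A}, Wald's identity determines these tails up to a constant factor for every boundary, and this suffices for a contraction. Each time $\Phi$ doubles, a fixed proportion of every tail comes from a single large jump, whose size is independent of the past. Hence the conditioned laws converge when $\Phi(\infty)=\infty$. They do so in total variation on each $\Fc_h$, so no mass escapes to $\{\tau_h=\infty\}$ and the limit is recurrent.

\subsection{Brownian motion below a moving boundary}
By L\'evy's theorem $W=L-|B|$ is a Brownian motion with running maximum $L$. Thus $\Ec_t=\{W_s\le f(s),\ s\le t\}$. Our results therefore also construct Brownian motion conditioned to stay below an arbitrary positive non-decreasing curve, and show that its overall maximum is finite if and only if \eqref{eq:test} holds. For a construction in the regime where the survival probability has order $t^{-1/2}$, see \cite{SBM}.

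\section{Transient Case}\label{sec:trans}

Write $e^{(v)}=(e_u)_{u<v}$. If $\Phi(\infty)<\infty$, define a probability measure $\Lambda$ on pairs $(v,e^{(v)})$ by
\[
\int G\,d\Lambda=\frac1{\Phi(\infty)}\int_0^\infty\Eb\big[G(v,e^{(v)});\Oc_v\big]\,dv .
\]
The first coordinate is the clock $\Ck$ of \cite{KS}, which has density $\phi/\Phi(\infty)$. Given $\Ck=v$, the second coordinate is the excursion process conditioned on $\Oc_v$.

\begin{theorem}\label{thm:trans}
Assume \eqref{A} and $I(f)<\infty$. Assume also that $f$ is unbounded or that \eqref{B} holds. Then $\Phi(\infty)<\infty$ and, with $\Delta=\Delta^{t/3}$, the law of $(\Delta,e^{(\Delta)})$ under $\Pb_t$ converges to $\Lambda$ in total variation. Consequently the law of $L$ converges locally in total variation to a law $\Qb$ under which $L_\infty$ is finite and distributed as $\Ck$.

If \eqref{B} holds, then $\Pb(\Ec_t)\sim\Phi(\infty)\PP(t)$, and the total variation distance between the law of $(\Delta,e^{(\Delta)},e_\Delta)$ under $\Pb_t$ and $\Lambda\otimes n(\,\cdot\mid\zeta>t)$ tends to zero.
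\end{theorem}

In the Brownian case, let $Y$ be the path obtained by concatenating the excursions sampled from $\Lambda$ and then continuing with $\varpi B^{(3)}$. Here $\varpi$ is a symmetric sign and $B^{(3)}$ a three-dimensional Bessel process started at $0$, independent of each other and of the excursions.

\begin{corollary}\label{cor:BMtrans}
Let $f$ be any boundary satisfying \eqref{eq:test}. The law of $B$ under $\Pb_t$ converges locally in total variation to the law $\Qb$ of $Y$. In particular $|B_s|\to\infty$ $\Qb$-almost surely.
\end{corollary}

\section{Recurrent Case}\label{sec:rec}

\subsection{The limit and its recurrence}

\begin{theorem}\label{thm:rec}
Assume \eqref{A} and $I(f)=\infty$. Then $\Phi(\infty)=\infty$, and there is a law $\Qb$ for the excursion process such that, whenever $f(1)\le h\le f(t)$,
\begin{equation}\label{eq:rate}
\sup_{A\in\Fc_h}|\Pb_t(A)-\Qb(A)|\le2\left(\frac{\Phi(h)}{\Phi(f(t))}\right)^{1/(4\kappa)} .
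\end{equation}
For each $h$ there is a non-decreasing function $q_h$ with $\Qb(A)=\Eb[q_h(\tau_h);A\cap\Oc_h]$ for $A\in\Fc_h$. The law of $(X,L)$ converges locally in total variation, and $L_\infty=\infty$ $\Qb$-almost surely.
\end{theorem}

\begin{corollary}\label{cor:BMrec}
Let $f$ be any boundary for which \eqref{eq:test} fails. The law of $B$ under $\Pb_t$ converges locally in total variation to a law $\Qb$ under which $\limsup_{s\to\infty}B_s=+\infty$ and $\liminf_{s\to\infty}B_s=-\infty$ almost surely.
\end{corollary}

This is Conjecture 1 of \cite{BB}, without the hypothesis that $f(t)/\sqrt t$ is monotone.

\subsection{Repulsion}
The next theorem applies in both the transient and the recurrent case. It says that $L_t$ behaves like the clock with density proportional to $\phi$ on $[0,f(t)]$. We write $\Pb_\infty=\Qb$.

\begin{theorem}\label{thm:law}
Assume \eqref{A}, \eqref{B} and $\eta(t)\to0$. Then, as $t\to\infty$,
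\begin{equation}\label{eq:law}
\Pb_T(L_t\le u)\sim\frac{\Phi(u)}{\Phi(f(t))}\qquad\text{uniformly in }0<u\le f(t)\text{ and }t\le T\le\infty .
\end{equation}
In particular, under $\Qb$ the ratio $\Phi(L_t)/\Phi(f(t))$ converges in law to a uniform variable $\mathbf u$ on $(0,1)$. If moreover $I(f)=\infty$, then under $\Qb$
\begin{equation}\label{eq:exp}
\int_{L_t}^{f(t)}\PP(g(u))\,du\ \Longrightarrow\ \mathbf e,
\end{equation}
where $\mathbf e$ is exponential with mean one, and for every function $w\ge1$, as $h\to\infty$,
\begin{equation}\label{eq:envelope}
\Qb\big(\tau_h\ge w(h)g(h)\big)=(1+o(1))\exp\Big\{-(1+o(1))\int_h^{f(w(h)g(h))}\PP(g(u))\,du\Big\}.
\end{equation}
\end{theorem}

\begin{remark}
The repulsion envelope of \cite{KS} consists of the functions $w\uparrow\infty$ for which the left side of \eqref{eq:envelope} tends to one. By \eqref{eq:envelope} this happens if and only if the integral tends to zero. That is the criterion of \cite{KS,Ba}, now without their additional conditions on $f$.
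\end{remark}

\begin{remark}
For Brownian motion and $f(t)\sim\sqrt t/\ln^\gamma t$ with $\gamma>0$ we have $\PP(g(u))\sim\sqrt{2/\pi}\,u^{-1}(2\ln u)^{-\gamma}$. Hence \eqref{eq:exp} gives
\[
\frac{\ln(f(t)/L_t)}{\ln^\gamma t}\Longrightarrow\sqrt{\frac\pi2}\,\mathbf e\quad(0<\gamma<1),\qquad\qquad\frac{\ln L_t}{\ln f(t)}\Longrightarrow\mathbf u^{\sqrt{2\pi}}\quad(\gamma=1).
\]
For $0<\gamma<1$ it was suggested in \cite{BB} that $\Qb(L_t\le f(t)e^{-C\ln^\gamma t})\to1$ for some $C>0$. The scale is right, as was seen in \cite{KS} for $\gamma>4/5$, but the limit equals $e^{-C\sqrt{2/\pi}}$.
\end{remark}

\begin{theorem}\label{thm:repulsion}
Let $\PP$ be regularly varying with index $-\alpha$, $0<\alpha<1$, and let $f$ be unbounded. There is a function $\omega(t)\to\infty$ with $\Qb(L_t\le f(t)/\omega(t))\to1$ if and only if $\eta(t)\to0$ or $\eta(t)\to\infty$.
\end{theorem}

Thus, in the class of boundaries considered in \cite{BB}, their Conjecture 2 holds if and only if $f(t)/\sqrt t\to0$. The function $f(t)=\sqrt{1+t}$ is a counterexample.

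\section{The range of validity of the integral test}\label{sec:iff}

\begin{theorem}\label{thm:iff}
The following are equivalent.
\begin{enumerate}
\item[(i)] Condition \eqref{A} holds.
\item[(ii)] For every unbounded boundary $f$, the law of $L$ under $\Pb_t$ converges locally in total variation, and in the limit $L_\infty<\infty$ almost surely if $I(f)<\infty$, while $L_\infty=\infty$ almost surely if $I(f)=\infty$.
\end{enumerate}
More precisely, if \eqref{A} fails, there are an unbounded $f$ with $I(f)<\infty$ and a sequence $t_k\to\infty$ such that $\Pb_{t_k}$ converges in total variation on every $\Fc_h$ to a law under which $L_\infty=\infty$ almost surely.
\end{theorem}

\begin{remark}
Theorem \ref{thm:iff} concerns the local time. In the transient case the whole path of a general $X$ converges only if the final excursion does, which is a question about $n$ that we address only for Brownian motion. We also do not determine which criterion replaces the integral test when \eqref{A} fails.
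\end{remark}

\section{Estimates for $\Pb(\Oc_u)$ and $\Phi(u)$}\label{sec:est}

\begin{theorem}\label{thm:est}
Assume \eqref{A}, and let $f$ be any boundary.
\begin{enumerate}
\item[(i)] For $u>0$ and $g(u)\vee1\le x<\infty$,
\begin{equation}\label{eq:twosided}
\tfrac12\,\Phi(u)\min\{\PP(x),1/u\}\le\Pb(\Oc_u,\tau_u\ge x)\le\kappa\,\Phi(u)\min\{\PP(x),1/u\}.
\end{equation}
\item[(ii)] $\Phi(\infty)<\infty$ if and only if $I(f)<\infty$.
\item[(iii)] If \eqref{B} also holds, then
\begin{equation}\label{eq:sharp}
\Pb(\Oc_u,\tau_u\ge x)\sim\Phi(u)\PP(x),
\end{equation}
uniformly in $u>0$ and $x\ge g(u)$, as $x\to\infty$ and $u\PP(x)\to0$.
\end{enumerate}
\end{theorem}

With $u=f(t)$ and $x=t$ these are estimates for $\Pb(\Ec_t)$, by \eqref{eq:Et}. For Brownian motion and continuous $f$, \eqref{eq:sharp} then recovers the asymptotics in \cite{DSW}. When $\Eb\sigma<\infty$ it is close to known results on randomly stopped sums, see \cite{GM,DFK1}.

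Suppose that \eqref{A} and \eqref{B} hold, that $f$ is unbounded and that $\eta(t)\to0$. Then $u\PP(g(u))\le\eta(g(u))\to0$, and \eqref{eq:sharp} with $x=g(u)$ gives $\phi(u)\sim\Phi(u)\PP(g(u))$. Hence $\Phi$ is slowly varying and
\begin{equation}\label{eq:logPhi}
\ln\frac{\Phi(b)}{\Phi(a)}=(1+o(1))\int_a^b\PP(g(u))\,du\qquad\text{as }a\to\infty,\text{ uniformly in }b\ge a .
\end{equation}

\section{Proof of the results in Section \ref{sec:est}}

\begin{lemma}\label{lem:basic}
Let $u>0$ and $0<x<\infty$.
\begin{enumerate}
\item[(a)] $\Pb(\tau_{\sigma\wedge u}\ge x)\le\Phi(u)m(x)/x$ and $\Pb(\tau_u\ge x)\le u\,m(x)/x$.
\item[(b)] If $x\ge g(u)$ and $0\le a<u$, then
\[
\Pb\big(\Oc_u,\ \tau\text{ has a jump}>x\text{ in }(a,u]\big)\ge\frac{\PP(x)\,(\Phi(u)-\Phi(a))}{1+u\PP(x)} .
\]
\item[(c)] If \eqref{A} holds, $x\ge1$ and $0<\delta<1/2$, then
\[
\Pb\big(\Oc_u,\ \tau_u\ge x,\ \Delta^{(1-2\delta)x}>u\big)\le\kappa^2\delta^{-2}\,u\,\Phi(u)\PP(x)^2 .
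\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Replace every jump of $\tau$ by its minimum with $x$. The resulting subordinator $\tau'$ has mean $m(x)$ per unit time, and $\tau_v\ge x$ implies $\tau'_v\ge x$. Apply Markov's inequality and Wald's identity at the times $\sigma\wedge u$ and $u$.

(b) Let $D$ be the event in question, and let $\Delta$ be the first time after $a$ of a jump larger than $x$. Since $x\ge g(u)$, we have $D=\{\Delta\le\sigma\wedge u\}$. For $v\le u$ we have $\Oc_v\cap\{\Delta<v\}\subset D$. The compensation formula therefore gives
\[
\Pb(D)=\PP(x)\int_a^u\Pb(\Oc_v,\Delta\ge v)\,dv\ge\PP(x)\big(\Phi(u)-\Phi(a)-u\Pb(D)\big).
\]

(c) Let $S=\inf\{v:\tau_v\ge\delta x\}$. On the event considered, $S\le\sigma\wedge u$ and $\tau_S\le(1-\delta)x$, so $\tau_{S+u}-\tau_S\ge\delta x$. By the strong Markov property its probability is at most $\Pb(\tau_{\sigma\wedge u}\ge\delta x)\Pb(\tau_u\ge\delta x)$. Now use (a) and $m(\delta x)\le m(x)\le\kappa x\PP(x)$.
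\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est}]
The lower bound in (i) is Lemma \ref{lem:basic}(b) with $a=0$. The upper bound follows from Lemma \ref{lem:basic}(a), condition \eqref{A} and $\phi(u)\le\Phi(u)/u$.

In (ii) both quantities are finite if $f$ is bounded. Otherwise put $k(u)=\min\{\PP(g(u)),1/u\}$. By (i) with $x=g(u)$, for almost every $u>f(1)$,
\[
k(u)/2\le(\ln\Phi)'(u)\le\kappa k(u).
\]
So $\Phi(\infty)<\infty$ if and only if $k$ is integrable at infinity. This is the case if $I(f)<\infty$. Conversely, if the non-increasing function $k$ is integrable, then $uk(u)\to0$. Hence $k(u)=\PP(g(u))$ for large $u$, and $I(f)<\infty$.

For (iii), note that $\Pb(\Delta^y\le\sigma\wedge u)\le\Phi(u)\PP(y)$ by the compensation formula. With Lemma \ref{lem:basic}(b) and (c) we obtain
\[
\frac1{1+u\PP(x)}\le\frac{\Pb(\Oc_u,\tau_u\ge x)}{\Phi(u)\PP(x)}\le\frac{\PP((1-2\delta)x)}{\PP(x)}+\kappa^2\delta^{-2}u\PP(x).
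\]
Pass to the limit, and then let $\delta\downarrow0$ using \eqref{B}.
\end{proof}

Three auxiliary facts will be used below. None of them needs \eqref{A}.

\begin{lemma}\label{lem:aux}
\begin{enumerate}
\item[(a)] Let $\mu,\nu$ be finite measures on $[0,\infty)$ with $\mu([z,\infty))\le\nu([z,\infty))$ for all $z\ge t$. Then $\int\psi\,d\mu\le\int\psi\,d\nu$ for every $\psi\in\Mc$ vanishing on $[0,t)$.
\item[(b)] For fixed $v,y\ge0$, we have $\Eb\psi(y+\tau_{U-v})-\Eb\psi(\tau_U)\to0$ as $U\to\infty$, uniformly over $\psi\in\Mc$ with $\psi\le1$.
\item[(c)] If $D$ is a set of excursions with $n(D)<\infty$, then for $a<b$ and $T<\infty$,
\[
\Pb_T\big(e_v\notin D\text{ for all }v\in(a,b]\big)\le e^{-(b-a)n(D)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $\psi=\int_0^\infty1_{\{\psi>r\}}dr$. Each non-empty set $\{\psi>r\}$ is $[z,\infty)$ or $(z,\infty)$ with $z\ge t$, and the inequality for open half-lines follows by a monotone limit.

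(b) By the same representation it suffices to consider indicators of half-lines. Write $\tau_U=\tau_{U-v}+\tau'_v$ with $\tau'$ an independent copy of $\tau$, and let $C_U(r)=\sup_z\Pb(z\le\tau_{U-v}\le z+r)$. The difference is at most $\Eb\,C_U(|y-\tau'_v|)$ in absolute value. For each $r$ we have $C_U(r)\to0$, because the concentration function of a sum of $k$ independent copies of a non-degenerate variable tends to zero as $k\to\infty$ \cite[Chapter III]{P}. Dominated convergence concludes the proof.

(c) Let $N$ be the event in question. Let $\Ec'_T$ be the event that \eqref{eq:Et} holds, with $t=T$, after the excursions in $D$ with index in $(a,b]$ have been deleted. Then $\Ec'_T\subset\Ec_T$, the event $\Ec'_T$ is independent of $N$, and $N\cap\Ec_T=N\cap\Ec'_T$. So $\Pb(N\cap\Ec_T)\le\Pb(N)\Pb(\Ec_T)$.
\end{proof}

\section{Proofs for Section \ref{sec:trans}}

\begin{proof}[Proof of Theorem \ref{thm:trans}]
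We know that $\Phi(\infty)<\infty$ and $\eta(t)\to0$. By \eqref{eq:Et} and Lemma \ref{lem:basic}(c) with $\delta=1/3$,
\begin{equation}\label{eq:nojump}
\Pb(\Ec_t,\Delta>f(t))\le9\kappa^2\Phi(\infty)\eta(t)\PP(t)=o(\PP(t)).
\end{equation}
By the strong Markov property at $\Delta$ and the compensation formula, for measurable $G\ge0$,
\begin{equation}\label{eq:comp}
\Eb\big[G(\Delta,e^{(\Delta)});\Ec_t,\Delta\le f(t)\big]=\int_0^{f(t)}\Eb\big[G(v,e^{(v)})\,c_t(v,\tau_{v-});\Oc_v,\Delta\ge v\big]dv,
\end{equation}
where
\[
c_t(v,y)=\int_{(t/3,\infty)}p_t(v,y+x)\,\Pi(dx).
\]
Since $p_t(v,z)=1$ for $z\ge t$, \eqref{eq:doubling} shows that $\PP(t)\le c_t(v,y)\le3\kappa\PP(t)$ for $t\geq1$. We claim that
\begin{equation}\label{eq:claim}
c_t(v,y)/c_t(0,0)\to1\qquad\text{for all fixed }v,y\ge0 .
\end{equation}

Suppose first that $f$ is unbounded, so that $g$ is finite. Fix $U>v$. If $x>t/3\ge g(U)$, the constraint is automatically satisfied up to local time $U$. With $\psi_x=p_t(U,x+\cdot)$ we therefore have
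\[
p_t(v,y+x)=\Eb\psi_x(y+\tau_{U-v}),\qquad p_t(0,x)=\Eb\psi_x(\tau_U).
\]
By Lemma \ref{lem:aux}(b), $|c_t(v,y)-c_t(0,0)|\le3\kappa\PP(t)\,\eps(U)$ for large $t$, where $\eps(U)\to0$ as $U\to\infty$. This proves \eqref{eq:claim}.

Suppose next that \eqref{B} holds, and fix $0<\delta<1/2$. For $x\le(1-\delta)t$ and large $t$, Lemma \ref{lem:basic}(a) gives
\[
p_t(v,y+x)\le\Pb(\tau_{f(t)}\ge\delta t/2)\le2\kappa\eta(t)/\delta .
\]
Thus $c_t(v,y)\le\PP((1-\delta)t)+o(\PP(t))$. Letting $\delta\downarrow0$ gives $c_t(v,y)\sim\PP(t)$, and again \eqref{eq:claim}.

Divide \eqref{eq:comp} by $\Phi(\infty)c_t(0,0)$. The result is a measure whose density with respect to $\Lambda$ is
\[
1_{\{v\le f(t),\,\Delta\ge v\}}\,c_t(v,\tau_{v-})/c_t(0,0).
\]
This density is bounded by $3\kappa$. It tends to one $\Lambda$-almost everywhere, since $\Lambda$ is carried by $\{v<\sup f\}$. Together with \eqref{eq:nojump} this yields $\Pb(\Ec_t)\sim\Phi(\infty)c_t(0,0)$ and the convergence to $\Lambda$ in total variation. For $s\le t/3$ the path $(L_r)_{r\le s}$ is a function of $(\Delta,e^{(\Delta)})$ that does not depend on $t$, since $L$ stays equal to $\Delta$ during the excursion $e_\Delta$. The assertion about $L$ follows.

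Under \eqref{B} we have $c_t(0,0)\sim\PP(t)$. Repeat \eqref{eq:comp} on the event $\{\zeta(e_\Delta)>t\}$, on which $p_t=1$. On $\Ec_t\cap\{\Delta\le f(t),\zeta(e_\Delta)>t\}$ the triple $(\Delta,e^{(\Delta)},e_\Delta)$ is then distributed according to the product of $\Phi(\infty)1_{\{v\le f(t),\,\Delta\ge v\}}\Lambda$ and $n(\,\cdot\,;\zeta>t)$. The mass of this product is asymptotic to $\Phi(\infty)\PP(t)\sim\Pb(\Ec_t)$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BMtrans}]
Conditions \eqref{A} and \eqref{B} hold. It remains to show that $n(\,\cdot\mid\zeta>t)$ converges locally in total variation to the law of $\varpi B^{(3)}$; the weak convergence is used already in \cite{BB}. Let $\epsilon$ denote the generic excursion and fix $s$. Under $n$, on $\{\zeta>s\}$, the excursion continues after time $s$ as a Brownian motion killed at its hitting time $T_0$ of zero. Moreover $|\epsilon(s)|\,n(\,\cdot\,;\zeta>s)$, restricted to $[0,s]$, is the law of $\varpi B^{(3)}$ on $[0,s]$. See \cite[Chapter XII, \S4]{RY} for both facts. On $[0,s]$ the density of $n(\,\cdot\mid\zeta>t)$ with respect to $n(\,\cdot\,;\zeta>s)$ is $\Pb_{\epsilon(s)}(T_0>t-s)/\PP(t)$, which tends to $|\epsilon(s)|$. Scheff\'e's lemma completes the proof.
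\end{proof}

\section{Proofs for Section \ref{sec:rec}}

\subsection{The contraction}
Assume \eqref{A} and $I(f)=\infty$. Then $f$ is unbounded, $g$ is finite, and $\Phi$ increases continuously and strictly to infinity. Fix $h\ge f(1)$ and $A\in\Fc_h$. For $u\ge h$ and $\psi\in\Mc$ put
\[
\mu_u(\psi)=\Eb[\psi(\tau_u);\Oc_u],\qquad \mu^A_u(\psi)=\Eb[\psi(\tau_u);\Oc_u\cap A].
\]
Let $J_u\subset[0,1]$ be the smallest closed interval containing all the ratios $\mu_u^A(\psi)/\mu_u(\psi)$ with $\psi\in\Mc$ and $\mu_u(\psi)>0$. By \eqref{eq:markov},
\begin{equation}\label{eq:inJ}
\Pb_t(A)\in J_u\qquad\text{whenever }f(t)\ge u .
\end{equation}

\begin{lemma}\label{lem:contraction}
If $u\ge h$ and $\Phi(u')\ge2\Phi(u)$, then $|J_{u'}|\le(1-\frac1{4\kappa})|J_u|$.
\end{lemma}

\begin{proof}
Put $\ell=u'-u$ and, for $\psi\in\Mc$,
\[
G_y=\{y+\tau_v\ge g(u+v),\ v\le\ell\},\qquad \mathsf K\psi(y)=\Eb[\psi(y+\tau_\ell);G_y].
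\]
The events $G_y$ increase with $y$, so $\mathsf K\psi\in\Mc$. By the Markov property $\mu_{u'}(\psi)=\mu_u(\mathsf K\psi)$, and likewise for $\mu^A$. Note that $g(u')>1$, and define
\[
x_0=\inf\{x\ge g(u'):u'\PP(x)\le1\},\qquad \bar\psi=\frac1{\PP(x_0)}\int_{(x_0,\infty)}\psi\,d\Pi .
\]
By right-continuity $u'\PP(x_0)\le1$.

\emph{Step 1: an upper bound.} We claim that
\[
\Pb(\Oc_{u'},\tau_{u'}\ge z)\le\kappa\Phi(u')\PP(z\vee x_0)\qquad\text{for all }z\ge0 .
\]
For $z\ge x_0$ this is contained in \eqref{eq:twosided}. For $z<x_0$ it suffices to show that $\phi(u')\le\kappa\Phi(u')\PP(x_0)$. If $x_0=g(u')$, this is again \eqref{eq:twosided}. Otherwise $1/u'\le\PP(x_0-)\le\kappa\PP(x_0)$ by \eqref{eq:doubling}, and we use $\phi(u')\le\Phi(u')/u'$. The claim and Lemma \ref{lem:aux}(a) give
\begin{equation}\label{eq:upper}
\mu_{u'}(\psi)\le\kappa\,\Phi(u')\PP(x_0)\,\bar\psi .
\end{equation}

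\emph{Step 2: a common component.} Let $\Delta=\Delta^{x_0}$, let $\xi$ be the size of the jump at time $\Delta$, and put $\psi_0(y)=\Pb(G_y,\Delta\le\ell)$. Then $\psi_0\in\Mc$, and it does not depend on $\psi$. As $x_0\ge g(u')$, the event $G_y\cap\{\Delta\le\ell\}$ is determined by $\Delta$ and the path strictly before $\Delta$. It is therefore independent of $\xi$, and
\[
\mathsf K\psi=\bar\psi\,\psi_0+\chi,\qquad \chi(y)=\Eb\big[\psi(y+\tau_\ell)-\psi(\xi)1_{\{\Delta\le\ell\}};\,G_y\big].
\]
The integrand is non-negative and non-decreasing in $y$, so $\chi\in\Mc$. By Lemma \ref{lem:basic}(b),
\begin{equation}\label{eq:lower}
\mu_u(\psi_0)\ge\frac{\PP(x_0)(\Phi(u')-\Phi(u))}{1+u'\PP(x_0)}\ge\frac14\,\Phi(u')\PP(x_0).
\end{equation}

\emph{Step 3: conclusion.} Suppose that $\mu_{u'}(\psi)>0$, and define $c$ by $c\,\mu_u(\psi_0)=\mu_{u'}(\psi)/(4\kappa)$. By \eqref{eq:upper} and \eqref{eq:lower} we have $c\le\bar\psi$. Hence $\chi'=\mathsf K\psi-c\psi_0$ lies in $\Mc$, and $\mu_u(\chi')=(1-\frac1{4\kappa})\mu_{u'}(\psi)$. Therefore
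\[
\frac{\mu^A_{u'}(\psi)}{\mu_{u'}(\psi)}=\frac1{4\kappa}\,\frac{\mu_u^A(\psi_0)}{\mu_u(\psi_0)}+\Big(1-\frac1{4\kappa}\Big)\frac{\mu_u^A(\chi')}{\mu_u(\chi')} .
\]
The first term does not depend on $\psi$, and the last ratio belongs to $J_u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Define $u_j$ by $\Phi(u_j)=2^j\Phi(h)$, and let $j$ be the integer part of $\log_2(\Phi(f(t))/\Phi(h))$. By \eqref{eq:inJ} and Lemma \ref{lem:contraction}, for all $t'\ge t$ and $A\in\Fc_h$,
\[
|\Pb_t(A)-\Pb_{t'}(A)|\le|J_{u_j}|\le\Big(1-\frac1{4\kappa}\Big)^j\le2\left(\frac{\Phi(h)}{\Phi(f(t))}\right)^{1/(4\kappa)} .
\]
So $\Pb_t$ converges in total variation on each $\Fc_h$. The limits are consistent, and Kolmogorov's extension theorem provides $\Qb$ satisfying \eqref{eq:rate}.

The densities $1_{\Oc_h}p_t(h,\tau_h)/\Pb(\Ec_t)$ converge in $L^1(\Pb)$, hence almost surely along a subsequence. We take for $q_h$ the lower limit of $p_t(h,\cdot)/\Pb(\Ec_t)$ along this subsequence.

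In particular $\Qb\ll\Pb$ on $\Fc_h$, so $g(h)\le\tau_h<\infty$ $\Qb$-almost surely for every $h$. The excursions therefore concatenate to a path on $[0,\infty)$ with $L_\infty=\infty$. Finally, $\tau_{f(s)}\ge s$ under $\Qb$ and under $\Pb_t$ for $t\ge s$. Thus $(X_r,L_r)_{r\le s}$ is determined by $\Fc_{f(s)}$, and its law converges in total variation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BMrec}]
Let $D$ be the set of excursions with maximum larger than $M$, so that $0<n(D)<\infty$. The bound of Lemma \ref{lem:aux}(c) passes to $\Qb$. Letting $b\to\infty$, we see that $\Qb$-almost surely an excursion in $D$ occurs after any given local time $a$. As $M$ is arbitrary and $\tau_a\to\infty$, we get $\limsup B_s=+\infty$. The lower limit is symmetric.
\end{proof}

\subsection{The local time of the conditioned process}

\begin{proof}[Proof of Theorem \ref{thm:law}]
Let $U=f(t)$. For $0<u\le U$ and $z\ge t$ put
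\[
N_u(z)=\Pb(\Oc_U,\ \tau_u\ge t,\ \tau_U\ge z).
\]
Since $z\ge t\ge g(U)$, we have $N_u(z)\ge\Pb(\Oc_u,\tau_u\ge z)$. For an upper bound fix $\delta\in(0,1)$ and let $x=t\vee(1-\delta)z$. On the event defining $N_u(z)$, either $\tau_u\ge x$ or $\tau_U-\tau_u\ge\delta z$. By the Markov property, \eqref{eq:twosided} and Lemma \ref{lem:basic}(a),
\begin{align*}
N_u(z)&\le\Pb(\Oc_u,\tau_u\ge x)+\Pb(\Oc_u,\tau_u\ge t)\,\Pb(\tau_U\ge\delta z)\\
&\le\Pb(\Oc_u,\tau_u\ge x)+\kappa^2\delta^{-1}\eta(t)\,\Phi(u)\PP(z).
\end{align*}
We have $u\PP(x)\le\eta(t)\to0$, so \eqref{eq:sharp} applies to both bounds. Letting $\delta\downarrow0$ and using \eqref{B}, we obtain
\[
N_u(z)\sim\Phi(u)\PP(z)\qquad\text{as }t\to\infty,\text{ uniformly in }u\text{ and }z.
\]
For $t\le T<\infty$ the function $\psi=p_T(U,\cdot)\in\Mc$ vanishes on $[0,t)$, and by \eqref{eq:markov}
\begin{equation}\label{eq:ratio}
\Pb_T(L_t\le u)=\frac{\Eb[\psi(\tau_U);\Oc_U,\tau_u\ge t]}{\Eb[\psi(\tau_U);\Oc_U]} .
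\end{equation}
The two measures against which $\psi$ is integrated have tails $N_u(z)$ and $N_U(z)$ for $z\ge t$. Lemma \ref{lem:aux}(a), used in both directions, gives \eqref{eq:law} uniformly in $T<\infty$. The case $T=\infty$ follows from Theorems \ref{thm:trans} and \ref{thm:rec}.

The uniform limit follows because $L_t\le f(t)$ and $\Phi$ is continuous and strictly increasing on $[0,f(t)]$. If $I(f)=\infty$, then $L_t\to\infty$ under $\Qb$, so \eqref{eq:logPhi} gives \eqref{eq:exp}. Finally $\{\tau_h\ge x\}=\{L_x\le h\}$, and $h\le f(x)$ for $x=w(h)g(h)$. Thus \eqref{eq:envelope} follows from \eqref{eq:law} and \eqref{eq:logPhi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:repulsion}]
By a diagonal argument, $\omega$ exists if and only if $L_t/f(t)\to0$ in $\Qb$-probability. Let $\delta\in(0,1)$. If $\eta(t)\to0$, then $\Phi$ is slowly varying, and $\Qb(L_t\le\delta f(t))\to1$ by \eqref{eq:law}. If $\eta(t)\to\infty$, then Lemma \ref{lem:aux}(c) with $D=\{\zeta>t\}$ gives $\Qb(L_t>\delta f(t))\le e^{-\delta\eta(t)}\to0$.

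Suppose now that neither limit holds. Then there are $0<c\le1\le C$ such that each of the inequalities $\eta(t)\ge c$ and $\eta(t)\le C$ holds for arbitrarily large $t$. Fix $M$ with $M^\alpha>4\kappa$. For large $s$ we have
\[
4\kappa\le\PP(s)/\PP(Ms)\le\kappa M .
\]
Put $C'=\kappa MC$. We claim that there are arbitrarily large $s$ with
\[
\eta(s)\ge c,\qquad\eta(Ms)\le C'.
\]
Take a large $s_0$ with $\eta(s_0)\ge c$, and $r>Ms_0$ with $\eta(r)\le C$. At the point $M^js_0\in(r/M,r]$ we have $\eta\le f(r)\PP(r/M)\le C'$. So there is a least $j\ge1$ with $\eta(M^js_0)\le C'$, and $s=M^{j-1}s_0$ has both properties.

For such an $s$ put $t=Ms$, $U=f(t)$ and $V=c/\PP(s)$. Then $V\le f(s)\le U$ and $V/U\ge c_1:=c/(\kappa MC')$. For $v\le V$ we have $g(v)\le s$ and $v\PP(s)\le1$, so by \eqref{eq:twosided}
\[
\Pb(\Oc_v,\tau_v<t)\ge\Pb(\Oc_v,\tau_v\ge s)-\Pb(\Oc_v,\tau_v\ge t)\ge\Phi(v)\big(\tfrac12\PP(s)-\kappa\PP(t)\big)\ge\tfrac14\Phi(v)\PP(s).
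\]
Let $z\ge t$. There is at most one $v\in(V/2,V]$ at which $\Oc_v$ holds, $\tau_{v-}<t$ and $\tau$ jumps by more than $z$. After such a jump $\Oc_U$ holds. By the compensation formula,
\[
\Pb(\Oc_U,\tau_{V/2}<t,\tau_U\ge z)\ge\PP(z)\int_{V/2}^V\Pb(\Oc_v,\tau_v<t)\,dv\ge\frac c8\,\Phi(V/2)\PP(z).
\]
On the other hand $\Pb(\Oc_U,\tau_U\ge z)\le\kappa\Phi(U)\PP(z)$. Apply Lemma \ref{lem:aux}(a) as in \eqref{eq:ratio}, and use the concavity of $\Phi$. For all $T\ge t$, and hence for $T=\infty$,
\[
\Pb_T\big(L_t>c_1f(t)/2\big)\ge\Pb_T(L_t>V/2)\ge\frac c{8\kappa}\,\frac{\Phi(V/2)}{\Phi(U)}\ge\frac{c\,c_1}{16\kappa} .
\]
As $t$ is arbitrarily large, $L_t/f(t)$ does not tend to zero in $\Qb$-probability.
\end{proof}

\section{Proofs for Section \ref{sec:iff}}

Theorems \ref{thm:trans} and \ref{thm:rec} show that (i) implies (ii). We now assume that \eqref{A} fails and construct the counterexample.

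If $m(\infty)<\infty$, then $\tau_u/u\to m(\infty)>0$, so $\sup_sL_s/(1+s)<\infty$ almost surely. For $f(s)=C(1+s)$ with $C$ large, the event $\Ec_\infty=\bigcap_t\Ec_t$ has positive probability. Then $I(f)<\infty$, and $\Pb_t$ converges in total variation to $\Pb(\,\cdot\mid\Ec_\infty)$, under which $L_\infty=\infty$.

From now on $m(\infty)=\infty$. Then $\PP$ is positive, and the failure of \eqref{A} means that
\begin{equation}\label{eq:notA}
\limsup_{y\to\infty}\frac{m(y)}{y\PP(y)}=\infty .
\end{equation}
Put $F(x)=\Pi([x,\infty))$. For an integer $p\ge2$, call $x$ a \emph{$p$-record} if $z^pF(z)\le x^pF(x)$ for all $0<z\le x$. The function $z^pF(z)$ is upper semicontinuous, tends to zero at the origin, and is unbounded because $m(\infty)=\infty$. So its maximum over $(0,r]$ is attained at a $p$-record $x(r)$, and $x(r)\to\infty$ as $r\to\infty$.

The first lemma says that one large jump dominates at record levels. That such levels exist for heavy tails is in the spirit of \cite{R,DFK2}.

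\begin{lemma}\label{lem:record}
Fix $p$ and $U$. As $x\to\infty$ along $p$-records,
\[
\Pb\big(\tau_U\ge x,\ \tau\text{ has no jump}\ge x\text{ in }[0,U]\big)=o(F(x)).
\]
\end{lemma}

\begin{proof}
Let $\delta=1/(2p+2)$ and $w=xF(x)^{1/p}$. For $x\ge1$ we have $w\ge F(1)^{1/p}$, and $\PP(z)\le(w/z)^p$ for $z\le x$. Since $m(w)/w$ is non-increasing, $m(x)\le m(w)+w\le Cw$ with $C$ independent of $x$. By Lemma \ref{lem:basic}(a),
\[
\Pb(\tau_U\ge\delta x)=O(F(x)^{1/p}).
\]
Let $S_0=0$ and $S_{j+1}=\inf\{v>S_j:\tau_v-\tau_{S_j}\ge\delta x\}$. If all jumps in $[0,U]$ are at most $\delta x$, each of these increments completed by time $U$ is at most $2\delta x$. Then $\tau_U\ge x$ forces $S_{p+1}\le U$. By the strong Markov property this has probability at most $\Pb(\tau_U\ge\delta x)^{p+1}=o(F(x))$.

It remains to treat the event that $\tau_U\ge x$ and some jump in $[0,U]$ lies in $(\delta x,x)$. By Mecke's formula and the record property, its probability is at most
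\begin{align*}
U\int_{(\delta x,x)}\Pb(\tau_U\ge x-z)\,\Pi(dz)&\le U\,\Eb\big[F\big((x-\tau_U)\vee\delta x\big)-F(x)\big]\\
&\le UF(x)\,\Eb\big[\big((1-\tau_U/x)\vee\delta\big)^{-p}-1\big].
\end{align*}
The last expectation tends to zero by dominated convergence.
\end{proof}

The second lemma is where \eqref{eq:notA} is used. In the time needed to see a jump of size $x$ with small probability, the process reaches a level at which the tail is much smaller.

\begin{lemma}\label{lem:gain}
Fix $p\ge2$ and $0<\eps<1$. There are arbitrarily large $p$-records $x$ for which, with $a=\eps/F(x)$, some $y\ge x$ satisfies
\[
\PP(y)\le2^{-p}F(x),\qquad\Pb(\tau_a\ge y)\ge\eps^2/6 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:notA} there are arbitrarily large $y_0$ with
\[
\theta:=\frac{\eps\,m(y_0)}{4y_0}\ge4^p\PP(y_0).
\]
Let $r=\max\{z:F(z)\ge\theta\}$ and $x=x(2r)$. As $y_0\to\infty$ we have $\theta\to0$, so $r\to\infty$ and $x\to\infty$.

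If $x\le r$, take $y=2x$. The maximality of $x^pF(x)$ gives $F(2x)\le2^{-p}F(x)$. Two jumps of size at least $x$ occur by time $a$ with probability at least $e^{-\eps}\eps^2/2\ge\eps^2/6$.

If $x>r$, take $y=y_0$. We have $F(x)\ge(r/x)^pF(r)\ge2^{-p}\theta\ge2^p\PP(y)$, which also shows that $y\ge x$. Moreover $F(x)<\theta$, so $a>4y/m(y)$. The Laplace exponent of $\tau$ at $1/y$ is at least $(1-e^{-1})m(y)/y$. Hence
\[
\Pb(\tau_a<y)\le e\,\Eb e^{-\tau_a/y}\le e^{1-4(1-1/e)}<1/2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
We choose inductively sequences
\[
1<x_1\le y_1<x_2\le y_2<\cdots,\qquad 1=b_0<a_1<b_1<a_2<\cdots,
\]
tending to infinity. We set $f=1$ on $[0,x_1)$, $f=a_k$ on $[x_k,y_k)$ and $f=b_k$ on $[y_k,x_{k+1})$. Then $g=x_k$ on $(b_{k-1},a_k]$ and $g=y_k$ on $(a_k,b_k]$. The event
\[
H_k=\{\tau_{b_{j-1}}\ge x_j\text{ and }\tau_{a_j}\ge y_j\text{ for all }j\le k\}
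\]
equals $\Oc_v$ for every $v\in(a_k,b_k]$, and it also equals $\Ec_{y_k}$.

At stage $k$ put $\eps=2^{-k}$ and $p=4k+4$. We take $(x_k,y_k,a_k)=(x,y,a)$ from Lemma \ref{lem:gain} and put $b_k=2^pa$. Then
\[
I(f)\le\PP(1)+\sum_k\big(a_k\PP(x_k)+b_k\PP(y_k)\big)\le\PP(1)+2\sum_k2^{-k}<\infty .
\]
We show that if $x$ is taken large enough, then
\begin{align}
\Phi(a_k)/\Phi(b_k)&\le2^{-k},\label{eq:ind1}\\
\sup_{A\in\Fc_{a_{k-1}}}|\Pb(A\mid H_k)-\Pb(A\mid H_{k-1})|&\le2^{2-k}\qquad(k\ge2).\label{eq:ind2}
\end{align}

Let $U=b_{k-1}$, so that $g$ is already fixed on $[0,U]$. The limits below are taken as $x\to\infty$ along the records of Lemma \ref{lem:gain}; note that $a\to\infty$ as well. Let $\Delta$ be the time of the first jump of size at least $x$. Let $\xi$ be independent of $\tau$, with law $\Pi$ restricted to $[x,\infty)$ and normalised. Put
\[
\pi(v,z)=\Pb(z+\xi+\tau_{a-v}\ge y),\qquad\pi_0=\pi(0,0)\ge\eps^2/6 .
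\]
By Lemma \ref{lem:aux}(b), $\pi(v,z)/\pi_0\to1$ for fixed $v$ and $z$. For $0\le h<U$ and $A\in\Fc_h$, Lemma \ref{lem:record}, the compensation formula and dominated convergence give
\begin{align}
\Pb(A\cap H_k,\ \Delta>h)&=F(x)\int_h^U\Eb\big[\pi(v,\tau_{v-});A\cap\Oc_v,\Delta\ge v\big]dv+o(F(x))\notag\\
&=F(x)\,\pi_0\Big(\int_h^U\Pb(A\cap\Oc_v)\,dv+o(1)\Big),\label{eq:stage}
\end{align}
uniformly in $A$. In particular $\Pb(H_k)\sim F(x)\pi_0\Phi(U)$. So for large $x$,
\[
\Phi(b_k)\ge b_k\Pb(H_k)\ge2^p\eps^3\Phi(U)/7 .
\]
Lemma \ref{lem:record} also gives $\Pb(\Oc_U,\tau_U\ge x)\le(\Phi(U)+o(1))F(x)$. So for large $x$,
\[
\Phi(a_k)\le\Phi(U)+a\,\Pb(\Oc_U,\tau_U\ge x)\le2\Phi(U).
\]
The ratio $\Phi(a_k)/\Phi(b_k)$ is thus at most $14\cdot2^{-p}\eps^{-3}\le2^{-k}$, which is \eqref{eq:ind1}.

For $k\ge2$ take $h=a_{k-1}$ in \eqref{eq:stage}. Since $\Oc_v=H_{k-1}$ on $(h,U]$, we obtain, with $\varrho=\Phi(a_{k-1})/\Phi(b_{k-1})\le2^{1-k}$,
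\[
\Pb(A,\ \Delta>h\mid H_k)=(1-\varrho)\,\Pb(A\mid H_{k-1})+o(1).
\]
Taking for $A$ the sure event gives $\Pb(\Delta\le h\mid H_k)=\varrho+o(1)$. The supremum in \eqref{eq:ind2} is therefore at most $\varrho+o(1)$, and \eqref{eq:ind2} holds for large $x$. This completes the induction.

By \eqref{eq:ind2}, the measures $\Pb_{y_k}=\Pb(\,\cdot\mid H_k)$ converge in total variation on every $\Fc_h$. The limit is absolutely continuous with respect to $\Pb$ on $\Fc_h$, so under it $\tau_h<\infty$ for all $h$. As in the proof of Theorem \ref{thm:rec}, the law of $L$ converges along $t_k=y_k$ to a law with $L_\infty=\infty$ almost surely. Since $I(f)<\infty$, statement (ii) fails.
\end{proof}

\end{document}
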